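\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\abbr}[1]{{\sc\lowercase{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{problem}[thm]{Problem}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title[Oscillation and zero speed of ORRW]{Oscillation, zero speed and a range bound\\ for once-reinforced random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

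\begin{document}

\begin{abstract}
We bound the spread of once-reinforced random walk on $\Z^d$, $d\ge2$, at fixed reinforcement $\beta$ and for all times. For every $\beta>0$, the walk oscillates in every direction, linear displacement is exponentially unlikely, and the size of the range divided by its diameter tends to infinity. In the plane, the walk thus visits each horizontal and each vertical line infinitely often. These facts hold for every uniformly elliptic walk with local memory and enough lattice symmetry. For $\beta\ge 1$ we also show that the asymptotic mean fraction of time spent at the boundary of the range is $O(\beta^{-1/d})$. The conjectured shape theorem remains open.
\end{abstract}

\maketitle

\section{Introduction}

A random walk that is attracted to its own range is a growth process in which the source of the growth keeps moving. The basic example is the \emph{once-reinforced} random walk (\abbr{ORRW}) of Davis \cite{Da}. It starts at $0\in\Z^d$ and chooses each step with probability proportional to a weight. Given $\beta>0$, in the \emph{edge model} a step has weight $\beta$ if it uses an edge that was crossed before, in either direction, and weight $1$ otherwise. In the \emph{vertex model} it has weight $\beta$ if it leads to a site that was visited before, and weight $1$ otherwise. The walk on $\Z^2$ is believed to be recurrent. For $d\ge3$, Beffara and Sidoravicius conjectured a phase transition in $\beta$. For large $\beta$ the range $R_n=\{X_0,\ldots,X_n\}$ is expected to have size of order $n^{d/(d+1)}$ and an asymptotic shape (see \cite{Be,FGP,K2,OBHB}).

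Dembo, Groisman, Huang and Sidoravicius \cite{DGHS} approached this conjecture through a continuum growth model, for which they proved an averaging principle and a shape theorem. They had in mind two lattice walks. The first, the walk excited towards the origin, now has a shape theorem, due to Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS}. The second is \abbr{ORRW}, and much less is known about it. For $\beta$ slightly above $1$, the edge model is transient and diffusive when $d\ge6$, by Elboim and Kozma \cite{EK}, and when $d\ge4$, by Collevecchio and Tarr\`es \cite{CT2}. For all $\beta\ge1$, Bou-Rabee and Peres \cite{BP} proved that $\E|R_n|\ge c(n/\beta)^{d/(d+1)}$, improving on \cite{CT1}. On $\Z\times\Gamma$ with $\Gamma$ finite, Kious, Schapira and Singh \cite{KSS} proved recurrence and a shape theorem for large $\beta$.

Outside the perturbative regime, the bounds available on $\Z^d$ say that the walk spreads \emph{at least} so fast. The difficult half of the conjecture is the opposite one, which requires showing that the walk does not escape along a tentacle. As far as we know, for $d=2$ and any fixed $\beta\ne1$, or for $d\ge 3$ and $\beta$ large, it has not been shown that the walk cannot leave along a ray at positive speed. Here we rule this out in every dimension $d\ge2$ and for every $\beta$, together with all forms of directional transience. We also prove a bound on the range, uniform in time, that gives a quantitative form of the separation of time scales on which \cite{DGHS} is based. We do not prove recurrence or the shape theorem, and our bounds are far from the conjectured exponents.

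The closest earlier work concerns random walk in an i.i.d.\ random environment (\abbr{RWRE}). There, Kalikow \cite{Ka} showed that escape in one of two opposite directions has probability zero or one, by letting the walk try afresh at each record level (see also \cite{SZ}). We use the same device. Zerner \cite{Ze} showed that oscillation in a direction forces zero speed in that direction, and Theorem \ref{thm2} is a strengthened analogue of his result. Berger \cite{Ber} obtained zero speed for symmetric environments in $d\ge5$. The directional zero-one law for \abbr{RWRE} is proved in \cite{ZM} for $d=2$ and in \cite{OA} for $d\ge3$. These theorems do not apply to \abbr{ORRW}, which is not a mixture of Markov chains. The idea that isotropy should exclude ballistic motion is due to Kozma. In a conference abstract \cite{K1} he announced such a method for the mirror and Manhattan models, for isotropic \abbr{RWRE}, and ``partially for reinforced random walk''. The abstract contains no precise statement, and we know of no written version. For self-avoiding walk, sub-ballisticity is a theorem of Duminil-Copin and Hammond \cite{DH}.

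Our first results need only a few features of \abbr{ORRW}, so we state them for a general class of walks with memory. Throughout, $d\ge2$, $\cU=\{\pm e_1,\ldots,\pm e_d\}$, and $|\cdot|$ denotes both the Euclidean norm and cardinality.

\begin{defn}
A \emph{history} is a finite nearest-neighbor path $\alpha=(x_0,\ldots,x_n)$ in $\Z^d$, $n\ge0$. A \emph{rule} $p$ assigns to each history a probability vector $p(\alpha,\cdot)$ on $\cU$, which is the law of the next step. For $\rho\ge1$, the \emph{$\rho$-view} of $\alpha$ is the list, in order of occurrence, of the pairs $(x_{i-1}-x_n,x_i-x_n)$, $1\le i\le n$, in which at least one entry has norm at most $\rho$.
\end{defn}

For a history $\alpha$ ending at $0$, let $\P^\alpha$ be the law of the walk $(X_k)_{k\ge0}$, $X_0=0$, that continues $\alpha$ according to $p$. We write $\P$ when $\alpha=(0)$, and set $\cF_k=\sigma(X_0,\ldots,X_k)$. Our assumptions are locality, ellipticity and symmetry.

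\begin{assumption}[L]
For some finite $\rho\ge1$, the vector $p(\alpha,\cdot)$ is a function of the $\rho$-view of $\alpha$.
\end{assumption}

\begin{assumption}[E]
For some $\kappa>0$, we have $p(\alpha,e)\ge\kappa$ for all $\alpha$ and $e\in\cU$.
\end{assumption}

\begin{assumption}[S]
There is a group $G$ of signed permutation matrices such that $p(g\alpha,ge)=p(\alpha,e)$ for all $g\in G$, $\alpha$ and $e$, and no line through $0$ in $\R^d$ is mapped to itself by every $g\in G$.
\end{assumption}

Note that (L) includes translation invariance. None of the three assumptions asks the interaction to be weak, attractive or monotone.

\begin{defn}
For $\ell\in\bS^{d-1}$ let $A_\ell:=\{\ell\cdot X_n\to+\infty\}$. The direction $\ell$ is \emph{oscillatory} if $\P$-a.s.
\[
\liminf_{n\to\infty}\ell\cdot X_n=-\infty\quad\text{ and }\quad\limsup_{n\to\infty}\ell\cdot X_n=+\infty\,.
\]
A measurable set $B$ of infinite paths from $0$ is \emph{invariant} if, for every path $(x_k)$ and every $n$, the path $(x_{n+k}-x_n)_{k\ge0}$ belongs to $B$ exactly when $(x_k)_{k\ge0}$ does.
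\end{defn}

\begin{thm}[Oscillation principle]\label{thm1}
Suppose Assumptions {\rm(L)} and {\rm(E)} hold.\\
(a) For each $\ell\in\bS^{d-1}$, either $\ell$ is oscillatory or $\P(A_\ell\cup A_{-\ell})=1$. Further, $\P(B)\in\{0,\P(A_\ell)\}$ for every invariant $B\subseteq A_\ell$.\\
(b) If Assumption {\rm(S)} holds as well, then every direction is oscillatory.
\end{thm}

Oscillation in turn forces the range to be wide across almost every level. For $e\in\cU$ and $m\in\Z$, let $H^e_m:=\{x\in\Z^d: x\cdot e=m\}$, and let $T^e_m$ be the hitting time of $H^e_m$.

\begin{thm}[No thin necks]\label{thm2}
Suppose Assumptions {\rm(L)} and {\rm(E)} hold, and that $e\in\cU$ is oscillatory. Then for any $K\in\N$ and $\ep\in(0,1)$ there is $c>0$ such that, for all $n\ge 1$,
\begin{equation}\label{necks}
\P\Big(\big|\big\{1\le m\le n:\ |R_{T^e_n}\cap H^e_m|\le K\big\}\big|\ge\ep n\Big)\le 3\exp(-cn)\,.
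\end{equation}
\end{thm}

Our main application is to \abbr{ORRW} with arbitrary reinforcement. Let $\tau_m$ be the first time at which $\|X_k\|_\infty=m$.

\begin{thm}\label{thm3}
Consider edge or vertex \abbr{ORRW} on $\Z^d$, with $d\ge2$ and any $\beta>0$.\\
(a) Every direction is oscillatory. In particular, a.s.\ each hyperplane $H^e_m$ is visited infinitely often. For $d=2$ these are the horizontal and vertical lines.\\
(b) The bound \eqref{necks} holds for every $e\in\cU$.\\
(c) For any $K\in\N$ and $\ep>0$ there are $c,C\in(0,\infty)$ such that, for all $m,n\ge 1$,
\begin{align}
\P\big(|R_{\tau_m}|\le Km\big)&\le C\exp(-cm)\,,\label{range-ld}\\
\P\Big(\max_{k\le n}\|X_k\|_\infty\ge\ep n\Big)&\le C\exp(-cn)\,.\label{speed-ld}
\end{align}
Consequently, a.s.\ $X_n/n\to0$ and $|R_n|/\operatorname{diam}(R_n)\to\infty$.
\end{thm}

\begin{rmk}\label{rmk:general}
The proof uses only {\rm(L)}, {\rm(E)} and {\rm(S)}. It therefore also covers once-reinforcement of directed edges, and edge or vertex reinforcement by any weight function that is bounded away from $0$ and $\infty$. For $d=2$ the rotations by right angles suffice in {\rm(S)}, so rules that distinguish left from right are allowed.
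\end{rmk}

We turn to strong reinforcement. Call an edge \emph{open} if it has been crossed (edge model), or if both of its endpoints have been visited (vertex model). In either model, steps along open edges have weight $\beta$ and all other steps have weight $1$. Let $I_n$ be the number of times $k<n$ at which some edge at $X_k$ is not open. This is the time spent at the boundary of the range.

After the first step, a new site is found with conditional probability at most $2d/\beta$, which gives the trivial bound $\E|R_n|\le 2+2dn/\beta$. That bound is consistent with a walker who is always at the boundary. The averaging heuristic of \cite{DGHS} says instead that the walker is mostly in the bulk. We confirm this for fixed $\beta$ and with no upper limit on the time.

\begin{thm}[Strong reinforcement]\label{thm4}
There is $C=C(d)<\infty$ such that for edge or vertex \abbr{ORRW} on $\Z^d$, all $\beta\ge1$ and all $n\ge1$,
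\begin{equation}\label{range-ubd}
\E|R_n|\le C\Big(1+\Big(\frac n\beta\Big)^{d/(d+1)}+\frac{n}{\beta^{1+1/d}}\Big)\,.
\end{equation}
Moreover,
\begin{equation}\label{bdry-time}
\limsup_{n\to\infty}\frac{\E I_n}{n}\le C\beta^{-1/d}\,.
\end{equation}
\end{thm}

\begin{rmk}
For the edge model and $\beta\le n\le\beta^{2+1/d}$, the bound \eqref{range-ubd} matches the lower bound of \cite[Theorem 1.1]{BP}. The conjecture is that its last term can be dropped once $\beta$ is large.
\end{rmk}

Theorem \ref{thm1} is proved in Section \ref{sec:osc} and Theorem \ref{thm2} in Section \ref{sec:necks}. Section \ref{sec:app} applies both to \abbr{ORRW}. Section \ref{sec:strong}, which can be read independently, proves Theorem \ref{thm4} from an energy bound for the net current of the walk. Two routine lemmas are proved in the appendix.

\section{Proof of Theorem \ref{thm1}}\label{sec:osc}

Assumptions (L) and (E) are in force in this section and the next. We first compare a walk whose history lies in a half-space with a walk that has no history. For $\ell\in\bS^{d-1}$ and a time $\tau\le\infty$, set
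\[
N^\ell_\tau:=\big|\{k<\tau:\ \ell\cdot X_k\le\rho\}\big|\,.
\]
The proof of the next lemma is in the appendix.

\begin{lem}\label{lem:compare}
Let $\alpha$ be a history that ends at $0$ and lies in $\{x:\ell\cdot x\le0\}$. Let $N\in\N$, and let $E\in\cF_\tau$ satisfy $E\subseteq\{N^\ell_\tau\le N\}$, where either $\tau\equiv\infty$ or $\tau$ is a stopping time that is finite on $E$. Then
\[
\kappa^N\,\P(E)\le\P^\alpha(E)\le\kappa^{-N}\,\P(E)\,.
\]
\end{lem}

The cost in Lemma \ref{lem:compare} is controlled by ellipticity, since the walk cannot linger near a level without dropping below it.

\begin{lem}\label{lem:slab}
Fix $\ell\in\bS^{d-1}$, reals $a<b$, and an integer $k_0>\sqrt d\,(b-a)$. Let $\sigma:=\inf\{k:\ell\cdot X_k<a\}$. For every history $\alpha$ ending at $0$ and every $j\in\N$,
\[
\P^\alpha\Big(\big|\{k<\sigma:\ \ell\cdot X_k\le b\}\big|>jk_0\Big)\le(1-\kappa^{k_0})^j\,.
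\]
\end{lem}

\begin{proof}
Choose $e\in\cU$ with $\ell\cdot e\le-1/\sqrt d$. Let $t_1$ be the first time with $\ell\cdot X_k\le b$, and let $t_{i+1}$ be the first such time not smaller than $t_i+k_0$. On $\{t_i<\infty\}$, the $k_0$ steps following $t_i$ all equal $e$ with conditional probability at least $\kappa^{k_0}$, and in that case $\sigma\le t_i+k_0$. On the event in the lemma we have $t_{j+1}<\sigma$, so the first $j$ of these trials all failed.
\end{proof}

Apply Lemma \ref{lem:slab} with all integers $a<b$. It shows that a.s., if $\inf_n\ell\cdot X_n>-\infty$ then $A_\ell$ occurs. The same holds for $-\ell$. Hence $\P$-a.s.\ one of the following occurs:
\begin{equation}\label{trichotomy}
A_\ell\,,\qquad A_{-\ell}\,,\qquad \big\{\liminf_n\ell\cdot X_n=-\infty,\ \limsup_n\ell\cdot X_n=+\infty\big\}\,.
\end{equation}

The key point is that at each record the walk can start over with \emph{any} asymptotic behavior that is possible within $A_\ell$.

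\begin{ppn}\label{ppn:restart}
Let $B\subseteq A_\ell$ be invariant, with $\P(B)>0$. Then $B$ occurs $\P$-a.s.\ on the event $\{\sup_n\ell\cdot X_n=\infty\}$.
\end{ppn}

\begin{proof}
Since $N^\ell_\infty<\infty$ on $A_\ell$, we can fix $N$ such that
\[
q:=\P\big(B\cap\{N^\ell_\infty\le N\}\big)>0\,.
\]
Let $S_m:=\inf\{k:\ell\cdot X_k\ge m\}$. On $\{S_m<\infty\}$, the history $\alpha=(X_k-X_{S_m})_{k\le S_m}$ ends at $0$ and lies in $\{\ell\cdot x\le0\}$. Given $\cF_{S_m}$, the path $(X_{S_m+k}-X_{S_m})_{k\ge0}$ has law $\P^\alpha$. By the invariance of $B$ and Lemma \ref{lem:compare},
\[
\P(B\,|\,\cF_{S_m})=\P^\alpha(B)\ge\kappa^Nq\qquad\text{on }\{S_m<\infty\}\,.
\]
By L\'evy's zero-one law, $\P(B\,|\,\cF_n)\to\one_B$ a.s. On $\{\sup_n\ell\cdot X_n=\infty\}$ the times $S_m$ are finite and tend to infinity. Thus $\one_B\ge\kappa^Nq>0$ a.s.\ on this event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
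{\em (a)}. If $\P(A_\ell)=\P(A_{-\ell})=0$, then $\ell$ is oscillatory by \eqref{trichotomy}. Otherwise, Proposition \ref{ppn:restart} for $B=A_\ell$ or for $B=A_{-\ell}$ shows that the third event in \eqref{trichotomy} is null. For the last claim, note that $A_\ell\subseteq\{\sup_n\ell\cdot X_n=\infty\}$. So Proposition \ref{ppn:restart} gives $\P(A_\ell\setminus B)=0$ whenever $\P(B)>0$.

{\em (b)}. Suppose that $\ell$ is not oscillatory. For each $g\in G$ the path $gX$ has the law of $X$, so no direction in the finite set $\cL:=\{g\ell:g\in G\}$ is oscillatory. By part (a), for each $u\in\cL$ there is a.s.\ a sign $s_u(X)\in\{+1,-1\}$ such that
\[
s_u(X)\,u\cdot X_n\to+\infty\,.
\]
Let $s\ne s'$ be two values that the vector $(s_u(X))_{u\in\cL}$ takes with positive probability. If $s_u=s'_u$ for some $u\in\cL$, then the two corresponding events are disjoint invariant subsets of $A_{s_uu}$, both of positive probability. This contradicts part (a). Hence $s'=-s$, and the sign vector takes at most two values, which are opposite.

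It follows that the random vector
\[
V(X):=\sum_{u\in\cL}s_u(X)\,u
\]
a.s.\ lies in $\{v,-v\}$ for some non-random $v\in\R^d$. Since $V(X)\cdot X_n\to+\infty$, we have $v\ne0$. Each $g\in G$ is orthogonal and permutes $\cL$, so $s_{gu}(gX)=s_u(X)$ and $V(gX)=gV(X)$. Thus $gV(X)$ has the law of $V(X)$, which forces $gv\in\{v,-v\}$. The line $\R v$ is then mapped to itself by every $g\in G$, contrary to Assumption (S).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:necks}

Fix the oscillatory direction $e$, and drop it from the notation $H_m$, $T_m$. All the $T_m$ are $\P$-a.s.\ finite. Oscillation is a statement about the walk with no history, and we first make it uniform over histories.

\begin{lem}[uniform backtracking]\label{lem:back}
For every integer $s\ge1$ there is an integer $L(s)\ge1$ such that, for every history $\alpha$ that ends at $0$ and lies in $\{x\cdot e\le0\}$,
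\[
\P^\alpha\big(T_{L(s)}<T_{-s}\big)\le\tfrac12\,.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:slab} with $a=1-s$ and $b=\rho$, there is $N=N(s)$ such that $\P^\alpha(N^e_{T_{-s}}>N)\le1/4$ for all $\alpha$. We apply Lemma \ref{lem:compare} to the event $\{T_L<T_{-s},\,N^e_{T_L}\le N\}$ and get
\[
\P^\alpha(T_L<T_{-s})\le\tfrac14+\kappa^{-N}\,\P(T_L<T_{-s})\,.
\]
The right side does not depend on $\alpha$. Since $T_L\ge L$ and $T_{-s}<\infty$ $\P$-a.s., its last term tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set $s_0:=1$ and $s_{j+1}:=s_j+L(s_j)$. Fix $e'\in\cU$ orthogonal to $e$. For $m\ge1$ and $j\ge0$, let $F_j(m)$ be the event that between the times $T_{m+s_j}$ and $T_{m+s_{j+1}}$ the walk makes $K$ consecutive steps $e'$ within $H_m$. This event belongs to $\cF_{T_{m+s_{j+1}}}$.

At time $T_{m+s_j}$ the history lies in $\{x\cdot e\le m+s_j\}$. By Lemma \ref{lem:back}, with conditional probability at least $1/2$ the walk returns to $H_m$ before time $T_{m+s_{j+1}}$. It then makes $K$ steps $e'$ with conditional probability at least $\kappa^K$. Hence
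\begin{equation}\label{one-window}
\P\big(F_j(m)\,\big|\,\cF_{T_{m+s_j}}\big)\ge\kappa^K/2\,.
\end{equation}
Choose $J$ with $(1-\kappa^K/2)^J\le\ep/4$, and set $S:=s_J$. Let $Z_m$ be the indicator that none of $F_0(m),\ldots,F_{J-1}(m)$ occurs. Then $Z_m$ is $\cF_{T_{m+S}}$-measurable. By \eqref{one-window} and successive conditioning, $\E[Z_m\,|\,\cF_{T_m}]\le\ep/4$, so that
\begin{equation}\label{mgf}
\E\big[\exp(Z_m)\,\big|\,\cF_{T_m}\big]\le1+2\cdot\frac\ep4\le\exp(\ep/2)\,.
\end{equation}
Split $\{1,\ldots,n\}$ into the residue classes $Q_1,\ldots,Q_S$ modulo $S$. Within each class we can iterate \eqref{mgf}. H\"older's inequality then yields
\[
\E\exp\Big(\frac1S\sum_{m=1}^nZ_m\Big)\le\prod_{i=1}^S\Big(\E\exp\Big(\sum_{m\in Q_i}Z_m\Big)\Big)^{1/S}\le\exp\Big(\frac{\ep n}{2S}\Big)\,.
\]
If $m\le n-S$ and $Z_m=0$, then $|R_{T_n}\cap H_m|\ge K+1$. The event in \eqref{necks} thus implies that $\sum_{m\le n}Z_m\ge\ep n-S$. By Markov's inequality, its probability is at most $\exp(1-\ep n/(2S))$.
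\end{proof}

\section{Applications: Proof of Theorem \ref{thm3}}\label{sec:app}

The $1$-view of a history determines which edges at its endpoint have been crossed and which neighbors of the endpoint have been visited. Both models therefore satisfy (L) with $\rho=1$. They satisfy (E) with $\kappa=\min(\beta,\beta^{-1})/(2d)$.

Both rules are invariant under the group of all signed permutation matrices. A line preserved by all the coordinate reflections is a coordinate axis, and for $d\ge2$ some permutation moves that axis. So (S) holds.

Part (a) now follows from Theorem \ref{thm1}(b), since $X_n\cdot e$ changes by at most one per step. Part (b) follows from Theorem \ref{thm2}.

Turning to part (c), note that $\tau_m=T^e_m$ for some $e\in\cU$. If $|R_{\tau_m}|\le Km$, then at least half of the hyperplanes $H^e_1,\ldots,H^e_m$ contain at most $2K$ points of $R_{\tau_m}$. A union bound over $e$ and \eqref{necks} give \eqref{range-ld}.

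Next, let $m=\lceil\ep n\rceil$. On the event in \eqref{speed-ld} we have $\tau_m\le n$, hence $|R_{\tau_m}|\le n+1\le2m/\ep$. So \eqref{speed-ld} follows from \eqref{range-ld}.

By the Borel--Cantelli lemma, a.s.\ $X_n/n\to0$ and $|R_{\tau_m}|/m\to\infty$. Finally, let $m(n):=\max_{k\le n}\|X_k\|_\infty$, which tends to infinity by part (a). Then $R_n\supseteq R_{\tau_{m(n)}}$ and $\operatorname{diam}(R_n)\le2\sqrt d\,m(n)$, which gives the last claim. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec:strong}

In this section $\beta\ge1$, the constants $c,C$ depend only on $d$, and $B(x,r)$ is the closed $\ell^1$-ball in $\Z^d$. We show that once an edge is open, its endpoints gain local time at nearly equal rates. The local time then rises by about $\beta$ per generation along the ancestors of a typical site, so that each site is close to a ball in which the walk has spent a long time.

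\subsection{The net current}
For neighbors $x,y$, let $J_k(x,y)$ be the number of steps from $x$ to $y$ among the first $k$, minus the number of steps from $y$ to $x$. For an antisymmetric function $f$ on oriented edges, $\|f\|^2$ denotes the sum of $f^2$ over unoriented edges.

\begin{lem}\label{lem:energy}
For all $n$, we have $\E\|J_n\|^2\le n$.
\end{lem}

\begin{proof}
A step changes the current on one edge only, so
\[
\|J_{k+1}\|^2-\|J_k\|^2=2J_k(X_k,X_{k+1})+1\,.
\]
Let $\mu_k$ be the total weight of the steps available at time $k$. Every crossed edge is open. Thus $J_k$ vanishes on edges that are not open, and all the open edges have weight $\beta$. Therefore
\[
\E\big[J_k(X_k,X_{k+1})\,\big|\,\cF_k\big]=\frac\beta{\mu_k}\sum_{y\sim X_k}J_k(X_k,y)\,.
\]
The last sum is the number of departures from $X_k$ minus the number of arrivals there. It equals $\one_{\{X_k=0\}}-1\le0$.
\end{proof}

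\subsection{Local times}
We use an embedding with exponential clocks, in the tradition of Rubin's construction in \cite{Da}; see also \cite{CT1}. Attach independent exponential \emph{thresholds} of mean $\beta$ to the edges (edge model) or to the sites (vertex model), and denote them by $\theta_b$ and $\theta_y$ respectively. Independently, attach a Poisson process of rate $1$ to each oriented edge.

Let $(Y_t)_{t\ge0}$ start at $0$, and write $\lambda_t(x)$ for the time it has spent at $x$ up to $t$. It jumps along an open edge $(x,y)$ when it is at $x$ and the Poisson process of $(x,y)$ rings. In addition:
\begin{itemize}
\item In the edge model, it first crosses $b=\{x,y\}$ when $\lambda_t(x)+\lambda_t(y)$ reaches $\theta_b$.
\item In the vertex model, it first enters $y\ne0$ when $\sum_{x\sim y}\lambda_t(x)$ reaches $\theta_y$.
\end{itemize}
By lack of memory, given the past of $Y$, jumps occur at rate $1$ along open edges and at rate $1/\beta$ along the others. So the jump chain of $Y$ is the \abbr{ORRW}.

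Fix $n$, let $T$ be the time of the $n$-th jump, and set $\lambda:=\lambda_T$. After the first jump the walk always has an open edge at its position, so
\begin{equation}\label{ET}
\sum_x\lambda(x)=T\,,\qquad\E T\le\beta+n\,.
\end{equation}
If $b=\{x,y\}$ opens at a time $t_b\le T$, define
\[
D(x,y):=\big[\lambda(x)-\lambda_{t_b}(x)\big]-\big[\lambda(y)-\lambda_{t_b}(y)\big]\,.
\]
Otherwise set $D(x,y):=0$. We write $|D_b|:=|D(x,y)|$.

\begin{lem}\label{lem:D}
We have $\E\|D\|^2\le9n$.
\end{lem}

\begin{proof}
Let $U(x,y)\in\{0,\pm1\}$ be the contribution to $J_n(x,y)$ of a jump across $b=\{x,y\}$ at the time $t_b$ itself. Clearly $\|U\|^2\le n$.

All later crossings of $b$ are made at rings of its two Poisson processes. The difference of their compensators at time $T$ is $D(x,y)$. Hence $J_n=U+D+M$, where $M(x,y)$ is the value at $T$ of the difference of two compensated counting processes with no common jumps. Since $\E T<\infty$, the isometry for Poisson integrals shows that $\E M(x,y)^2$ is the mean number of crossings of $b$ during $(t_b,T]$. Summing over $b$ gives $\E\|M\|^2\le n$.

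We conclude from $\|D\|^2\le3(\|J_n\|^2+\|U\|^2+\|M\|^2)$ and Lemma \ref{lem:energy}.
\end{proof}

We record two deterministic consequences of the construction. For $b=\{x,y\}$, let $\bar\theta_b:=\theta_b$ in the edge model and $\bar\theta_b:=\theta_x+\theta_y$ in the vertex model. Up to and including the time at which $b$ opens, the local times at $x$ and $y$ differ by at most $\bar\theta_b$. Thus, for every edge,
\begin{equation}\label{slope-up}
|\lambda(x)-\lambda(y)|\le\bar\theta_b+|D_b|\,.
\end{equation}

Next, each $y\in R_n\setminus\{0\}$ is first entered when some threshold $\theta$ is reached, namely that of the entrance edge, or $\theta_y$. Define the \emph{parent} $x$ of $y$ as follows. In the edge model, it is the site from which $y$ is first entered. In the vertex model, it is a neighbor of $y$ with the largest local time at that moment.

In both cases $x$ was visited before $y$, and the edge $b=\{x,y\}$ opens when $y$ is first entered. At that time $\lambda_{t_b}(y)=0$ and $\lambda_{t_b}(x)\ge\theta/(2d)$. Therefore
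\begin{equation}\label{slope-down}
\lambda(x)-\lambda(y)\ge\frac\theta{2d}-|D_b|\,.
\end{equation}

\subsection{Counting the visited sites}
Let $a:=1/(32\,\mathrm{e}\,d^2)$, where $\mathrm{e}=\exp(1)$. For an integer $r\ge1$ let $h:=\lfloor ar/4\rfloor$. Fix in advance a shortest path between each pair of sites. We call $x\in\Z^d$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each self-avoiding path $(\gamma_0,\ldots,\gamma_r)$ with $\gamma_0=x$, the thresholds of its $r$ edges (edge model), or of the sites $\gamma_0,\ldots,\gamma_{r-1}$ (vertex model), sum to at least $8da\beta r$.
\item[(ii)] For each $z\in B(x,r)$ and $y\in B(z,h)$, the sum of $\bar\theta_b$ along the chosen path from $z$ to $y$ is at most $a\beta r$.
\end{enumerate}
Regularity depends only on the thresholds of edges or sites inside $B(x,2r)$. The following estimate is proved in the appendix.

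\begin{lem}\label{lem:regular}
Each $x$ is regular with probability at least $1-C\exp(-cr)$.
\end{lem}

We call $x$ \emph{balanced} if
\[
\sum_{b\subseteq B(x,2r)}|D_b|^2\le a^2\beta^2r\,.
\]
In that case, by Cauchy--Schwarz, $\sum_b|D_b|\le a\beta r$ along any self-avoiding path in $B(x,2r)$ with at most $r$ edges.

\begin{proof}[Proof of Theorem \ref{thm4}]
Apart from the at most $Cr^d$ sites in $B(0,r)$, each site of $R_n$ is of one of three types.

\emph{Regular and balanced sites.} Let $x\in R_n\setminus B(0,r)$ be such a site. Successive parents lead from $x$ to $0$ along a self-avoiding path, so $x$ has an $r$-th ancestor $z\in B(x,r)$. By \eqref{slope-down} and (i),
\[
\lambda(z)\ge4a\beta r-a\beta r=3a\beta r\,.
\]
By \eqref{slope-up} and (ii), $\lambda(y)\ge a\beta r$ for all $y\in B(z,h)$. Since $B(z,h)\subseteq B(x,2r)$ and $|B(z,h)|\ge cr^d$, we get
\[
\sum_{y\in B(x,2r)}\lambda(y)\ge c\beta r^{d+1}\,.
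\]
Each $y$ lies in at most $Cr^d$ of the balls $B(x,2r)$. Summing over $x$ and using \eqref{ET}, the mean number of sites of this type is at most $C(\beta+n)/(\beta r)$.

\emph{Sites that are not balanced.} Each edge lies in at most $Cr^d$ of the balls $B(x,2r)$. The number of such sites is thus at most $Cr^d\|D\|^2/(\beta^2r)$. By Lemma \ref{lem:D} its mean is at most $Cr^{d-1}n/\beta^2$.

\emph{Sites that are not regular.} Until $Y$ enters $B(x,2r+1)$, the thresholds inside $B(x,2r)$ have no effect on it. Hence the event $\{R_n\cap B(x,2r+1)\ne\emptyset\}$, which contains $\{x\in R_n\}$, is independent of the regularity of $x$. By Lemma \ref{lem:regular}, the mean number of sites in $R_n$ that are not regular is at most
\[
C\exp(-cr)\sum_x\P\big(R_n\cap B(x,2r+1)\ne\emptyset\big)\le Cr^d\exp(-cr)\,\E|R_n|\,.
\]
This is at most $\frac12\E|R_n|$ once $r\ge r_0(d)$.

Adding these bounds, and noting that $\E|R_n|\le n+1$ is finite, we find that for all integers $r\ge r_0$,
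\begin{equation}\label{three-terms}
\E|R_n|\le C\Big(r^d+\frac n{\beta r}+\frac{r^{d-1}n}{\beta^2}\Big)\,.
\end{equation}
Let $u:=\min\{(n/\beta)^{1/(d+1)},\beta^{1/d}\}$ and $r:=\max\{r_0,\lceil u\rceil\}$. Then $u\le r\le C\max\{1,u\}$. Since $\beta\ge1$, also $r\le C\beta^{1/d}$. Consequently
\begin{gather*}
r^d\le C\big(1+(n/\beta)^{d/(d+1)}\big)\,,\qquad\frac{r^{d-1}n}{\beta^2}\le\frac{Cn}{\beta^{1+1/d}}\,,\\
\frac n{\beta r}\le\Big(\frac n\beta\Big)^{d/(d+1)}+\frac n{\beta^{1+1/d}}\,,
\end{gather*}
and \eqref{three-terms} yields \eqref{range-ubd}.

At each time counted by $I_n$, the next step uses an edge that is not open with conditional probability at least $1/(2d\beta)$. No edge is used twice in this way, and $R_n$ spans at most $d|R_n|$ edges. So $\E I_n\le2d^2\beta\,\E|R_n|$, and \eqref{bdry-time} follows from \eqref{range-ubd}.
\end{proof}

\begin{problem}
Theorem \ref{thm3} gives no rate for the convergence $X_n/n\to0$, and the bound \eqref{range-ubd} is still linear in $n$. Show that for large $\beta$ one has $\E|X_n|\le n^{1-c}$ for some $c>0$ and all large $n$, or that $\E|R_n|=o(n)$. For $d\ge4$ the second statement would separate strong reinforcement from the diffusive regime of \cite{CT2,EK}.
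\end{problem}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\gamma=(\gamma_0,\ldots,\gamma_n)$ be a path from $0$. Its probabilities under $\P^\alpha$ and under $\P$ are both products of $n$ transition probabilities.

If $\ell\cdot\gamma_k>\rho$, then no site of $\alpha$ is within distance $\rho$ of $\gamma_k$. The path $(\gamma_0,\ldots,\gamma_k)$ then has the same $\rho$-view with or without the prefix $\alpha$. By (L), the two factors for the step out of $\gamma_k$ agree. For any other $k$, their ratio lies in $[\kappa,\kappa^{-1}]$ by (E).

This proves the claim when $E$ is a single finite path with $N^\ell_n\le N$. Summing over paths proves it for a stopping time that is finite on $E$.

For $\tau\equiv\infty$, let $F\in\cF_m$. We have shown the claim for $F\cap\{N^\ell_n\le N\}$ whenever $n\ge m$. Letting $n\to\infty$ gives it for $F\cap\{N^\ell_\infty\le N\}$. The monotone class theorem extends this from the algebra $\bigcup_m\cF_m$ to every measurable $F$.
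\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $\Gamma_k$ be a sum of $k$ independent exponential variables of mean $1$. We use the bounds
\[
\P(\Gamma_k\le t)\le\frac{t^k}{k!}\le\Big(\frac{\mathrm{e}t}k\Big)^k\,,\qquad\P(\Gamma_k\ge t)\le2^k\exp(-t/2)\,.
\]
By the first, a given path violates (i) with probability at most $(8\,\mathrm{e}\,da)^r=(4d)^{-r}$. There are at most $(2d)^r$ paths, so (i) fails with probability at most $2^{-r}$.

In (ii), the sum of $\bar\theta_b$ along a given path is at most twice a sum of at most $h+1$ distinct thresholds. By the second bound, it exceeds $a\beta r$ with probability at most
\[
\P(\Gamma_{h+1}\ge ar/2)\le2\exp\big(-(1-\log2)ar/4\big)\,.
\]
A union bound over the at most $Cr^{2d}$ pairs $(z,y)$ completes the proof.
\end{proof}

\end{document}
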